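\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\begin{document}

\title[The largest fragment in a self-similar fragmentation]{Sharp concentration and Gumbel fluctuations for the largest fragment in a self-similar fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e^{-m_t}$ be the size of the largest fragment at time $t$ in a conservative self-similar fragmentation of index $\alpha>0$. For every dislocation measure we find an explicit function $g$ such that $m_t-g(t)\to0$ almost surely, up to rounding in the lattice case. If the dislocation measure has finite entropy and satisfies Cram\'er's condition, we show that $m_t$ has Gumbel fluctuations and that the largest fragments converge to a Poisson point process. We prove the same for the last times at which fragments of a given size exist, including in the lattice case. Examples show that neither hypothesis can be dropped. Along the way we obtain the exact tail asymptotics of the exponential functional of an arbitrary driftless subordinator.
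\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A fragmentation process describes an object whose pieces split repeatedly and independently of one another. The subject goes back to Kolmogorov \cite{Kol} and Filippov \cite{Fil}, binary splitting of intervals was analysed by Brennan and Durrett \cite{BD}, and the general theory is due to Bertoin \cite{B01,B02} and Berestycki \cite{Ber}. In this theory the ranked sizes of the fragments form a Markov process $X(t)=(X_1(t),X_2(t),\ldots)$. We consider processes which conserve mass, so that the state space is
\[
\mathcal S:=\Big\{\mathbf s=(s_1,s_2,\ldots):\ s_1\ge s_2\ge\cdots\ge0,\ \sum_i s_i=1\Big\}.
\]

\begin{df}
A dislocation measure is a non-zero measure $\nu$ on $\mathcal S$ with $\nu(s_1=1)=0$ and $\int(1-s_1)\,\nu(d\mathbf s)<\infty$. The self-similar fragmentation with index $\alpha$ and dislocation measure $\nu$ starts from one fragment of size $1$, has no erosion, and replaces each fragment of size $u$ by fragments of sizes $us_1,us_2,\ldots$ at rate $u^\alpha\nu(d\mathbf s)$.
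\end{df}

Throughout, $\alpha>0$ and $X_1(t)=e^{-m_t}$. Bertoin \cite{B03} proved, under an integrability condition, that $m_t\sim\alpha^{-1}\log t$ almost surely. Dyszewski, Gantert, Johnston, Prochno and Schmid \cite{DGJPS} studied the $k$-regular process, in which every split produces $k$ equal pieces. They located $m_t$ up to rounding and an error $O(\log\log t/\log t)$, and proved Poisson and Gumbel limit theorems for the last times at which fragments of size $k^{-n}$ exist. They also located the smallest fragment, which need not exist for general $\nu$ and is not considered here.

The sharpest result we know for more general $\nu$ is due to Dyszewski, Johnston, Palau and Prochno \cite{DJPP}. They assume that $\nu$ is non-lattice and that
\begin{equation}\label{eq:RV}
\delta\mapsto\nu(1-s_1>\delta)\ \text{ is regularly varying at $0$ with index $-\theta$, for some }\theta\in[0,1),
\end{equation}
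with a further condition if $\theta=0$ and $\nu$ is infinite. They then show that almost surely $\alpha m_t=\log t-(1-\theta)\log\log t+f(t)+o(1)$ for an explicit $f(t)=o(\log\log t)$. This leaves open the remaining dislocation measures, as well as the size and the law of the fluctuations of $m_t$. For the different behaviour at $\alpha=0$, see \cite{KLM,Ma}.

To state our results, define a measure $\Pi$ on $(0,\infty)$ and two associated quantities by
\[
\Pi(A):=\int\sum_i s_i1_{\{-\log s_i\in A\}}\,\nu(d\mathbf s),\qquad
\Phi(r):=\int(1-e^{-ry})\,\Pi(dy),\qquad \mu:=\int y\,\Pi(dy).
\]
Thus $\Phi(r)=\int(1-\sum_is_i^{1+r})\,d\nu$, and $\mu=\int\sum_is_i\log(1/s_i)\,d\nu\in(0,\infty]$ is the entropy of $\nu$. We call $\nu$ \emph{lattice} if $\Pi$ is carried by $\gamma\Z$ for some $\gamma>0$. In that case $\gamma$ denotes the largest such number, and $\lambda:=\nu(\mathcal S)$ is finite. Set
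\begin{equation}\label{eq:J}
\phi(r):=\Phi(\alpha r),\qquad J(x):=\sum_{j\ge1}\log^+\frac{x\phi(j)}{j}.
\end{equation}
The sum has finitely many non-zero terms, and $J$ is continuous and non-decreasing. Our first theorem makes no assumption on $\nu$.

\begin{thmalpha}\label{thm:A}
Let $\nu$ be any dislocation measure, and let $g(t)$ be the unique solution of
\[
g=J(te^{-\alpha g}).
\]
For every $\eps>0$, almost surely, for all sufficiently large $t$ we have
\begin{align*}
g(t)-\eps\le m_t&\le g(t)+\eps&&\text{if $\nu$ is non-lattice},\\
\Big\lceil\frac{g(t)-\eps}{\gamma}\Big\rceil\le\frac{m_t}{\gamma}&\le\Big\lceil\frac{g(t)+\eps}{\gamma}\Big\rceil&&\text{if $\nu$ is lattice}.
\end{align*}
Under condition \eqref{eq:R} below, $\eps$ may be replaced by $C\log\log t/\log t$ for a constant $C=C(\alpha,\nu)$.
\end{thmalpha}

The condition in question is
\begin{equation}\label{eq:R}\tag{R}
\mu<\infty,\quad\text{and either $\nu$ is lattice or}\quad\liminf_{|\zeta|\to\infty}\int(1-\cos\zeta y)\,\Pi(dy)>0.
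\end{equation}
The last inequality is Cram\'er's condition. It holds if $\Pi$ has an absolutely continuous component. It also holds under \eqref{eq:RV} with $\theta>0$, and in the borderline case $\theta=1$, since then $\Pi((\delta,2\delta])\to\infty$ as $\delta\downarrow0$.

We turn to the fluctuations. The function $r/\phi(r)$ increases to infinity, and we write $\rho(x)$ for its inverse, defined for large $x$. Put
\begin{equation}\label{eq:G}
v(r):=r\Big(1-\frac{r\phi'(r)}{\phi(r)}\Big),\qquad G(x):=\frac{e^{-J(x)}}{\sqrt{2\pi v(\rho(x))}}.
\end{equation}
When $\mu<\infty$, we also put
\begin{equation}\label{eq:H}
H(x):=\frac{G(x)}{\alpha\mu x}\quad\text{if $\nu$ is non-lattice},\qquad H(x):=\frac{\gamma\lambda G(x)}{\mu}\quad\text{if $\nu$ is lattice}.
\end{equation}
For large $x$, the function $H$ is continuous and decreases strictly to $0$.

\begin{thmalpha}\label{thm:B}
Let $\nu$ be non-lattice and satisfy \eqref{eq:R}. For large $t$, let $x_t$ solve $(t/x)^{1/\alpha}H(x)=1$, and set $g_*(t):=\alpha^{-1}\log(t/x_t)$ and $a_t:=\alpha\rho(x_t)$. As $t\to\infty$, the point process
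\[
\sum_{i:\,X_i(t)>0}\delta_{a_t(g_*(t)+\log X_i(t))}
\]
converges in distribution, vaguely on $(-\infty,\infty]$, to a Poisson point process with intensity $e^{-w}dw$. In particular,
\[
\lim_{t\to\infty}\P\big(a_t(g_*(t)-m_t)\le w\big)=\exp(-e^{-w}),\qquad w\in\R.
\]
If \eqref{eq:RV} holds as well, then $a_t\sim(1-\theta)^{-1}\log t$.
\end{thmalpha}

For example, suppose that an interval of length $u$ is cut at a uniform point at rate $u^\alpha$. Then $\Phi(r)=r/(r+2)$ and $H(x)\sim x^{2/\alpha-1}e^{-x}/\Gamma(2/\alpha)$. With $L=\alpha^{-1}\log t$, Theorem \ref{thm:B} says that
\[
tX_1(t)^\alpha-L-(\alpha^{-1}-1)\log L+\log\Gamma(2/\alpha)
\]
converges to a standard Gumbel variable. For $\alpha=1$ this is the classical limit law for the largest spacing of a Poisson process.

In view of Theorem \ref{thm:A}, one might expect Gumbel fluctuations for every non-lattice $\nu$, on the scale $1/\log t$ when $\nu$ is finite. This is false.

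\begin{prop}\label{prop:counter}
\begin{enumerate}[(a)]
\item Let $\nu=\delta_{(p,1-p,0,\ldots)}$ with $\log p/\log(1-p)$ irrational. There is no function $\tilde g$ such that $(\tilde g(t)-m_t)\log t$ converges to a Gumbel law.
\item For every positive function $r(t)\to0$ there is a finite dislocation measure satisfying Cram\'er's condition such that, whatever the function $\tilde g$, the variables $(m_t-\tilde g(t))/r(t)$ are not tight as $t\to\infty$.
\end{enumerate}
\end{prop}

So neither half of \eqref{eq:R} can be deleted from Theorem \ref{thm:B}, although we do not claim that \eqref{eq:R} is necessary. Part (b) also shows that, for general $\nu$, the error $o(1)$ in Theorem \ref{thm:A} is best possible.

Section \ref{sec:results} introduces the tagged fragment and states the results behind Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:prelim} collects preliminary identities and bounds, and Section \ref{sec:tails} proves the tail estimates. The Poisson limits are proved in Section \ref{sec:poisson}, the almost sure results in Section \ref{sec:as}, and Proposition \ref{prop:counter} in Section \ref{sec:counter}. The appendix contains a renewal estimate.

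\section{The associated subordinator}\label{sec:results}

\subsection{The tagged fragment}

We view the fragments as nested subintervals of $(0,1)$ and write $|u|$ for the size of a fragment $u$. The \emph{tagged fragment} is the one containing an independent uniform point. Let $\xi$ be the driftless subordinator with L\'evy measure $\Pi$. We use two standard facts, for which see \cite{B01,B02} and \cite[Chapter 3]{Bbook}.

\begin{itemize}
\item The size of the tagged fragment is distributed as the process which takes the value $e^{-\xi_s}$ at time $\int_0^se^{\alpha\xi_r}dr$.
\item For $h>0$, stop each fragment at the moment it becomes smaller than $e^{-h}$, and call the resulting family the \emph{line} $\cL_h$. Its members have total size $1$. Given the history up to the line, they start independent copies of the process, rescaled by self-similarity.
\end{itemize}

A driftless subordinator almost surely passes a fixed level by a jump \cite[Chapter III]{BLevy}, so the same holds for the sizes of the fragments. The tagged fragment falls below $e^{-h}$ at time $e^{\alpha h}K_h$, where
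\[
K_h:=\int_0^\infty e^{-\alpha(h-\xi_s)}1_{\{\xi_s\le h\}}\,ds,\qquad F_h(x):=\P(K_h>x).
\]
Note that $K_h=0$ for $h<0$. For the $k$-regular process, $K_{n\log k}$ is the weighted sum of exponential variables studied in \cite{DGJPS}. Since $e^{\alpha h}K_h$ is non-decreasing in $h$,
\begin{equation}\label{eq:mono}
F_{h+z}(x)\ge F_h(e^{\alpha z}x),\qquad z\ge0.
\end{equation}

\subsection{Largest fragments in the process}

Let
\[
T_h:=\sup\{t\ge0:m_t\le h\},\qquad K_h^{\max}:=e^{-\alpha h}T_h.
\]
Put $\Lambda:=\gamma\Z$ if $\nu$ is lattice and $\Lambda:=\R$ otherwise. For $h>0$, let $b(h)$ be the unique solution of $J(b(h))=h$. Theorem \ref{thm:A} is obtained by inverting the following result.

\begin{thm}\label{thm:Kmax}
For every dislocation measure, $\log K_h^{\max}-\log b(h)\to0$ almost surely as $h\to\infty$ in $\Lambda$. Under \eqref{eq:R} there is a constant $C$ such that, almost surely, $|\log K_h^{\max}-\log b(h)|\le Ch^{-1}\log h$ for all large $h\in\Lambda$.
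\end{thm}

Let $\mathcal T_h$ be the collection of times at which a fragment of size at least $e^{-h}$ breaks into pieces that are all smaller than $e^{-h}$. The last of these times is $T_h$.

\begin{thmalpha}\label{thm:C}
Assume \eqref{eq:R}, and for large $h$ let $\beta_h$ solve $e^hH(\beta_h)=1$. As $h\to\infty$ in $\Lambda$, the point process
\[
\sum_{t\in\mathcal T_h}\delta_{\rho(\beta_h)\log(e^{-\alpha h}t/\beta_h)}
\]
converges in distribution, vaguely on $(-\infty,\infty]$, to a Poisson point process with intensity $e^{-w}dw$.
\end{thmalpha}

Looking at the last atom and using $\rho(x)/x=\phi(\rho(x))$, we obtain the following.

\begin{cor}\label{cor:gumbel}
Under \eqref{eq:R}, $\phi(\rho(\beta_h))(K_h^{\max}-\beta_h)$ converges in distribution to a standard Gumbel variable as $h\to\infty$ in $\Lambda$.
\end{cor}

For the $k$-regular process, $H(x)\sim e^{-x}/\prod_{j\ge1}(1-k^{-\alpha j})$. We then recover the Poisson limit for one generation in \cite[Theorem C]{DGJPS}, and \cite[Corollary 2.1]{DGJPS}.

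\subsection{The exponential functional}

The function $G$ comes from the right tail of
\[
I:=\int_0^\infty e^{-\alpha\xi_s}ds.
\]

\begin{thm}\label{thm:tail}
Let $\xi$ be any non-zero driftless subordinator without killing. Let $\phi$ be the Laplace exponent of $\alpha\xi$, and define $J$, $\rho$ and $G$ as above. As $x\to\infty$, the density $f_I$ and the tail of $I$ satisfy
\[
f_I(x)\sim\frac{\rho(x)}{x}G(x),\qquad \P(I>x)\sim G(x).
\]
\end{thm}

Exact asymptotics for $f_I$ and for the tail were obtained, in a different form, by Minchev and Savov \cite{MS} and by Haas \cite{Haas}, following work of Maulik and Zwart \cite{MZ} on compound Poisson processes. Both \cite{MS} and \cite{Haas} assume that $\limsup_{r\to\infty}r\phi'(r)/\phi(r)<1$, and they also treat derivatives and error terms respectively. The remark following \cite[Theorem 3.1]{MS} raises the possibility that this assumption is necessary. Theorem \ref{thm:tail} shows that it is not needed for the density and the tail. This is what frees our results from any regularity assumption on the small dislocations.

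\section{Preliminaries on the tagged fragment}\label{sec:prelim}

From now on $c$ and $C$ denote positive constants which may depend on $\alpha$ and $\nu$ and may change between occurrences. We write $\overline\Pi(y):=\Pi((y,\infty))$.

\subsection{The rate function}

Set
\begin{equation}\label{eq:psi}
\psi(r):=\frac{\phi(r)}{r}=\int_0^\infty e^{-ry}\,\overline\Pi(y/\alpha)\,dy,\qquad \ell(r):=\log\psi(r).
\end{equation}
Then $\psi$ decreases to $0$, $\ell$ is convex, and $\psi(\rho(x))=1/x$. We have
\[
v(r)=-r^2\ell'(r)=\frac{\phi(r)-r\phi'(r)}{\psi(r)}.
\]
The numerator is positive and increasing, because $\phi$ is strictly concave. Hence
\begin{equation}\label{eq:v}
v(r)\uparrow\infty,\qquad v(r)/r^2\text{ is decreasing},\qquad v(r)\le r.
\end{equation}
In particular $v(r')\sim v(r)$ whenever $r'\sim r$.

\begin{lemma}\label{lem:J}
The following hold as $x\to\infty$, with $\rho=\rho(x)$. The statements about $H$ assume $\mu<\infty$.
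\begin{enumerate}[(i)]
\item $dJ/d\log x=\lfloor\rho\rfloor$ almost everywhere, and $J(xe^w)\ge J(x)+\lfloor\rho\rfloor w$ for all $w\in\R$.
\item $cx\le J(x)\le\rho$ and $\log\rho=o(J(x))$.
\item Locally uniformly in $w$, we have $\rho(xe^{w/\rho})\sim\rho$ and $J(xe^{w/\rho})=J(x)+w+o(1)$. Moreover $G(xe^{w/\rho})\sim e^{-w}G(x)$, and likewise for $H$.
\item $G(x)$ and $H(x)$ lie between $c\rho^{-3/2}e^{-J(x)}$ and $e^{-J(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $n=\lfloor\rho\rfloor$ we have $J(x)=\sum_{j\le n}\log(x\psi(j))$. This gives the derivative in (i), and the inequality follows by convexity in $\log x$. For $j\le n$ we have $x\psi(j)\le x\phi(\rho)/j=\rho/j$, so $J(x)\le\log(\rho^n/n!)\le\rho$. Since $\rho=x\phi(\rho)\ge cx$, part (i) gives $J(x)\ge cx$. Next, differentiating $\log x=-\ell(\rho)$ gives
\begin{equation}\label{eq:derivs}
\frac{dJ}{d\log\rho}=\frac{\lfloor\rho\rfloor}{\rho}v(\rho)\to\infty,\qquad \frac{d(1/\rho)}{d\log x}=-\frac1{v(\rho)}\to0.
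\end{equation}
The first relation completes (ii). The second gives the first claim of (iii), and the rest of (iii) follows from (i) and \eqref{eq:v}. Finally, (iv) follows from \eqref{eq:v} and $x\le C\rho$.
\end{proof}

\subsection{Moments of the passage times}

Let $U(dy):=\int_0^\infty\P(\xi_s\in dy)\,ds$ be the renewal measure. Its Laplace transform is $1/\Phi$. Together with the strong Markov property, this gives
\begin{equation}\label{eq:U}
U([y,y+\delta])\le U([0,\delta])\le e^{r\delta}/\Phi(r),\qquad y\in\R,\quad \delta,r>0.
\end{equation}
Put $U_j(dy):=e^{-j\alpha y}U(dy)$, which has mass $1/\phi(j)$ for $j\ge1$, and $e_j(y):=e^{-j\alpha y}1_{\{y\ge0\}}$. Expanding an $n$th power as an integral over ordered times and using the independence of increments, we get for $n\ge1$
\begin{equation}\label{eq:moments}
\E[I^n]=\frac{n!}{\phi(1)\cdots\phi(n)}=\prod_{j=1}^n\frac1{\psi(j)},\qquad
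\E[K_h^n]=n!\,(U*U_1*\cdots*U_{n-1}*e_n)(h).
\end{equation}
The first formula is well known \cite{CPY}. It shows that $I$ has a finite exponential moment, and that
\begin{equation}\label{eq:markov}
x^{-n}\E[I^n]=e^{-J(x)}\qquad\text{for }n=\lfloor\rho(x)\rfloor.
\end{equation}
By \eqref{eq:U}, $U*e_1$ is bounded by a constant that depends only on $\alpha$ and a lower bound for $\Phi(1)$. Therefore
\begin{equation}\label{eq:momentbound}
\sup_h\E[K_h^{n+1}]\le C(n+1)\E[I^n].
\end{equation}
Write $F^*(x):=\sup_hF_h(x)$. Markov's inequality, \eqref{eq:markov} and \eqref{eq:momentbound} give, for large $x$ and all $w\ge0$,
\begin{equation}\label{eq:crude}
F^*(xe^w)\le C\rho(x)\,e^{-J(x)-\rho(x)w}.
\end{equation}

\begin{lemma}\label{lem:identities}
Let $V$ be uniform on $[0,1]$ and independent of $I$. Then
\begin{equation}\label{eq:VI}
\int_0^\infty\alpha e^{-\alpha y}\,\P(K_y\in\cdot)\,dy=\P(VI\in\cdot).
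\end{equation}
If $\nu$ is lattice and $q:=e^{-\alpha\gamma}$, then also
\begin{equation}\label{eq:qI}
\sum_{j\ge0}q^j\,\P(K_{j\gamma}\in\cdot)=\sum_{j\ge0}q^j\,\P(q^jI\in\cdot).
\end{equation}
Finally, for every interval $A\subset(0,\infty)$,
\begin{equation}\label{eq:renewalid}
\int_AF_h(x)\,dx=\int_{[0,h]}e^{-\alpha(h-y)}\,\P(K_{h-y}\in A)\,U(dy).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, both sides of \eqref{eq:VI} have $n$th moment $\E[I^n]/(n+1)$, and both sides of \eqref{eq:qI} have $n$th moment $\E[I^n]/(1-q^{n+1})$. These moments determine the measures.

Let $K_h^{(s)}$ be the part of the integral defining $K_h$ that comes from times after $s$. As $s$ increases, it decreases absolutely continuously from $K_h$ to $0$. Hence
\[
\int_0^{K_h}1_A(x)\,dx=\int_0^\infty e^{-\alpha(h-\xi_s)}1_{\{\xi_s\le h\}}1_A(K_h^{(s)})\,ds.
\]
Taking expectations and using the Markov property at time $s$ gives \eqref{eq:renewalid}.
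\end{proof}

\section{Right tails for the exponential functional and the passage times}\label{sec:tails}

\subsection{Proof of Theorem \ref{thm:tail}}

We use the classical method of tilting followed by a local limit theorem. Under the tilted law, $\log I$ is a sum of independent variables. This is a probabilistic form of the product formula for the Mellin transform of $I$ (see \cite{MZ,AJR,PS}), and we include its short proof. The key point is that the summands have monotone densities, which controls their characteristic functions without any assumption on $\Pi$.

\smallskip
\emph{Step 1: the summands.} For $r>0$, let $Y_r$ have the non-increasing density $e^{-ry}\overline\Pi(y/\alpha)/\psi(r)$ on $(0,\infty)$, and take $Y_1,Y_2,\ldots$ independent. Then $\E[e^{-zY_r}]=\psi(r+z)/\psi(r)$, so the cumulants of $Y_r$ are $(-1)^i\ell^{(i)}(r)$. Since $\overline\Pi$ is non-increasing, $rY_r$ is stochastically smaller than a standard exponential variable. Hence $|\ell^{(i)}(r)|\le Cr^{-i}$ for $i=1,2,3$. Comparing a sum with an integral, we obtain, for large $r$,
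\begin{equation}\label{eq:sumint}
\sum_{i\ge0}\ell''(r'+di)=\frac{v(r)+O(1)}{dr^2},\qquad d\in\{1,2\},\quad |r'-r|\le2.
\end{equation}

\smallskip
\emph{Step 2: the tilted law.} Write $\rho=\rho(x)$, $n=\lfloor\rho\rfloor$, $v=v(\rho)$ and $\sigma:=\sqrt v/\rho$. Let $\widetilde I$ have the law of $I$ biased by $I^n$. For $N>n$, put $\Xi_N:=\psi(N)^{-1}\exp(-\sum_{j=n+1}^NY_j)$. For $m\in\N$,
\[
\E[\Xi_N^m]=\prod_{i=1}^m\frac{\psi(N+i)}{\psi(N)\psi(n+i)}\ \xrightarrow[N\to\infty]{}\ \prod_{i=1}^m\frac1{\psi(n+i)}=\E[\widetilde I^m],
\]
because $N/(N+i)\le\psi(N+i)/\psi(N)\le1$. So $\Xi_N\to\widetilde I$ in distribution. As $\ell'$ is negative and increasing, $\E[\log\Xi_N]=-\ell(N)+\sum_{j=n+1}^N\ell'(j)$ increases to a limit between $-\ell(n)$ and $-\ell(n)-\ell'(n)$. This limit is $\log x+O(1/\rho)$. Therefore
\begin{equation}\label{eq:rep}
\log(\widetilde I/x)\stackrel{d}{=}O(1/\rho)-S,\qquad S:=\sum_{j>\rho}(Y_j-\E Y_j).
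\end{equation}
The series converges in $L^2$, and the error term is deterministic and is $o(\sigma)$.

\smallskip
\emph{Step 3: a central limit theorem.} For $|z|<n$,
\[
\log\E[e^{-zS}]=\sum_{j>\rho}\big(\ell(j+z)-\ell(j)-z\ell'(j)\big).
\]
This function and its derivative vanish at $0$. Since $1/\sigma=o(\rho)$, \eqref{eq:sumint} and \eqref{eq:v} show that its second derivative is $(1+o(1))\sigma^2$, uniformly for $z=O(1/\sigma)$. Thus $S/\sigma$ converges to a standard normal variable as $x\to\infty$.

\smallskip
\emph{Step 4: a local limit theorem.} By Khinchine's representation of non-increasing densities, $Y_j\stackrel d=VZ_j$ with $V$ uniform on $[0,1]$ and independent of $Z_j\ge0$. Hence
\[
|\E e^{i\zeta Y_j}|\le\E\Big|\frac{\sin(\zeta Z_j/2)}{\zeta Z_j/2}\Big|\le1-c\,\E\min(1,\zeta^2Z_j^2)\le1-c\,\E\min(1,\zeta^2Y_j^2).
\]
We have $\min(1,\zeta^2y^2)\ge\min(j,|\zeta|)^2y^2e^{-jy}$ for $y\ge0$, and
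\[
\E[Y_j^2e^{-jY_j}]=\frac{\psi(2j)}{\psi(j)}\E[Y_{2j}^2]\ge\frac12\ell''(2j).
\]
Writing $\min(j,|\zeta|)^2=\int_0^{|\zeta|}2r1_{\{r<j\}}dr$ and using \eqref{eq:sumint} and \eqref{eq:v}, we find for large $x$ that
\[
-\log|\E e^{i\zeta S}|\ge c\int_0^{|\zeta|}r\sum_{j>\max(\rho,r)}\ell''(2j)\,dr\ge c\,v\int_0^{|\zeta|}\frac{r\,dr}{\max(\rho,r)^2}.
\]
After rescaling, this reads
\[
|\E e^{i\zeta S/\sigma}|\le\exp\Big(-c\int_0^{|\zeta|}\min(r,v/r)\,dr\Big).
\]
The right-hand side is non-increasing in $v$, and it is integrable in $\zeta$ once $cv\ge2$. Since $v\to\infty$, dominated convergence and Fourier inversion show that $S/\sigma$ has a continuous density which converges uniformly to the standard normal density.

We undo the tilt using \eqref{eq:markov} and \eqref{eq:rep}. The density of $\log(I/x)$ at $s$ is
\[
\frac{e^{-J(x)-ns}}{\sigma\sqrt{2\pi}}\Big(e^{-s^2/(2\sigma^2)}+o(1)\Big),
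\]
with $o(1)$ uniform in $s$. Taking $s=0$ gives the first assertion. Integrating over $s>0$ gives the second, since $n\sigma\sim\sqrt v\to\infty$.\qed

\subsection{The passage times under condition (R)}

We need a renewal theorem on very short intervals. It is proved in the appendix. Let $\chi_\delta$ be the density of the sum of two independent uniform variables on $[0,\delta]$.

\begin{lemma}\label{lem:renewal}
Let $\nu$ be non-lattice and satisfy \eqref{eq:R}. If $y\to\infty$ and $\delta\in(0,1]$ varies so that $U([0,\delta])/\delta=O(y)$, then $(U*\chi_\delta)(y)\to1/\mu$.
\end{lemma}

\begin{prop}\label{prop:sharp}
Assume \eqref{eq:R}. If $x\to\infty$ and $h\to\infty$ in $\Lambda$ with $J(x)=O(h)$, then $F_h(x)\sim H(x)$.
\end{prop}

\begin{proof}
Write $\rho=\rho(x)$. Fix $\eps\in(0,1)$ and $a\in\{-3,2\}$, and set
\[
A:=(xe^{a\eps/\rho},xe^{(a+1)\eps/\rho}],\qquad \overline F_h:=\frac1{|A|}\int_AF_h(s)\,ds,\qquad\Theta(y):=\frac{e^{-\alpha y}}{|A|}\P(K_y\in A).
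\]
By \eqref{eq:renewalid}, $\overline F_h=(U*\Theta)(h)$. By \eqref{eq:crude} and Lemma \ref{lem:J},
\begin{equation}\label{eq:Theta}
\Theta(y)\le C_\eps\rho^2e^{-J(x)-\alpha y}\le e^{o(h)-\alpha y}H(x).
\end{equation}
The estimates below hold for all large $x$, with absolute constants in $O(\eps)$.

Suppose first that $\nu$ is lattice. Then $\overline F_h=\sum_{j\ge0}U(\{h-j\gamma\})\Theta(j\gamma)$, and $U(\{j\gamma\})\to\gamma/\mu$ by the renewal theorem. By \eqref{eq:Theta}, the terms with $j\gamma>h/2$ contribute $o(H(x))$. By \eqref{eq:qI} and Theorem \ref{thm:tail},
\[
\sum_{j\ge0}\Theta(j\gamma)=\frac{\P(I\in A)+O(\P(qI>\inf A))}{|A|}=e^{O(\eps)}\lambda G(x).
\]
Here we used Lemma \ref{lem:J}(iii) and $\rho/x=\phi(\rho)\to\lambda$. Hence $\overline F_h=e^{O(\eps)}H(x)$. Now $\overline F_h\le F_h(x)$ if $a=2$, and $\overline F_h\ge F_h(x)$ if $a=-3$. The claim follows on letting $\eps\downarrow0$.

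Suppose now that $\nu$ is non-lattice. By Theorem \ref{thm:tail} and Lemma \ref{lem:J}(iii), the density of $VI$ at $s$ is $\E[I^{-1};I>s]\sim G(s)/s$. So \eqref{eq:VI} gives $\int_0^\infty\Theta(y)\,dy=e^{O(\eps)}G(x)/(\alpha x)$. Put $\delta:=\eps/(\alpha\rho)$. By \eqref{eq:U} with $r=\alpha\rho$,
\[
\|U*\chi_\delta\|_\infty\le\frac{U([0,\delta])}{\delta}\le C_\eps\frac{\rho}{\phi(\rho)}=C_\eps x=O(h).
\]
Let $h'\in\{h,h+2\delta\}$. Using Lemma \ref{lem:renewal} for $y\le h/2$ and \eqref{eq:Theta} for $y>h/2$, we obtain
\[
\int_0^{2\delta}\chi_\delta(z)\overline F_{h'-z}\,dz=\int_0^\infty(U*\chi_\delta)(h'-y)\,\Theta(y)\,dy=e^{O(\eps)}H(x).
\]
By \eqref{eq:mono}, the left-hand side is at most $F_h(x)$ if $(a,h')=(2,h)$, and at least $F_h(x)$ if $(a,h')=(-3,h+2\delta)$. Again we let $\eps\downarrow0$.
\end{proof}

\subsection{A lower bound for arbitrary dislocation measures}

\begin{lemma}\label{lem:lower}
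Let $\eta\in(0,1)$. There is $D>0$ such that, for every $D'>D$ and all sufficiently large $h$,
\[
F_z\big((1-\eta)^4b(h)\big)\ge e^{-(1-\eta/3)h}\qquad\text{for all }z\in[D,D']\cap\Lambda.
\]
\end{lemma}

\begin{proof}
Put $L:=\alpha^{-1}\log(1/\eta)$. Splitting the integral $K_y$ at the passage of $\xi$ over $y-L$, we can write $K_y=\eta K_{y-L}+K'$. Given the past, $K'$ is distributed as $K_z$ for some $z\le L$. Hence
\[
F_y(s)\le F_{y-L}(s)+\sup_{z\le L}F_z((1-\eta)s),\qquad s>0.
\]
Integrating against $\alpha e^{-\alpha y}dy$ and using \eqref{eq:VI}, we get
\begin{equation}\label{eq:sup}
\sup_{z\le L}F_z((1-\eta)s)\ge(1-\eta)\P(VI>s)\ge\eta(1-\eta)\,\P\Big(I>\frac{s}{1-\eta}\Big).
\end{equation}
Let $x=(1-\eta)b(h)$. Lemma \ref{lem:J} gives $h\ge J(x)+\eta\lfloor\rho(x)\rfloor\ge(1+\eta)J(x)-1$. So by Theorem \ref{thm:tail}, $\P(I>x)\ge e^{-(1-\eta/2)h}$ for large $h$. Taking $s=(1-\eta)x$ in \eqref{eq:sup}, we find $y=y(h)\in[0,L]$ with
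\[
F_y\big((1-\eta)^3b(h)\big)\ge c_\eta e^{-(1-\eta/2)h}.
\]
In the lattice case we may take $y\in\Lambda$, since rounding $y$ down to $\Lambda$ can only increase $K_y$. By \eqref{eq:mono}, the same lower bound holds for $F_{y'}((1-\eta)^4b(h))$ whenever $y'\in[y,y+\eta/\alpha]$.

The support of $U$ is an additive semigroup. In the lattice case it contains all large multiples of $\gamma$. Otherwise, for each fixed length, it meets all intervals of that length lying far enough to the right \cite[Section V.4a]{Feller}. So for $D$ large, the probability that $z-\xi$ visits $[y,y+\eta/\alpha]$ is positive for $z\in[D,D']\cap\Lambda$ and $y\in[0,L]\cap\Lambda$. It is bounded below uniformly, as finitely many target points or target intervals suffice. The strong Markov property at the time of the visit completes the proof.
\end{proof}

\section{Poisson limits for the largest fragments}\label{sec:poisson}

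We rescale so that the threshold size is $1$. Let $\P_y$ be the law of the process started from one fragment of size $e^y$. Call a fragment \emph{large} if its size is at least $1$, and let $W(x)$ be the total size of the large fragments at time $x$. By self-similarity and the description of the tagged fragment,
\begin{equation}\label{eq:first}
\P(K_y^{\max}>x)=\P_y(W(x)>0)\le\E_y[W(x)]=e^yF_y(x).
\end{equation}
For a member $u$ of a line, $\tau_u$ denotes the time at which it appears.

As in \cite{DGJPS}, we treat closely and distantly related fragments separately. Conditioning on a line will make the distantly related ones independent, so that only pairs need to be counted.

\subsection{Closely related fragments}

\begin{prop}\label{prop:close}
Assume \eqref{eq:R}. As $x\to\infty$, uniformly in $y\in[J(x)/9,J(x)/3]\cap\Lambda$,
\[
\P_y(W(x)>0)\sim\E_y[W(x)]\sim e^yH(x),\qquad\P_y(W(x)\ge2)=o(e^yH(x)).
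\]
\end{prop}

\begin{proof}
The estimate for the mean is Proposition \ref{prop:sharp}. Write $\rho=\rho(x)$, and for integers $1\le k<2y$ put
\[
t_k:=xe^{\alpha/4-\alpha k/2}\le xe^{-\alpha/4}.
\]
Call a large fragment at time $x$ \emph{good} if its size is less than $e^{1/\sqrt\rho}$ and, for each such $k$, its ancestor at time $t_k$ is smaller than $e^{k/2}$. By \eqref{eq:crude} and Lemma \ref{lem:J}, the expected total size of the large fragments which are not good is at most
\begin{equation}\label{eq:bad}
e^yF^*(xe^{\alpha/\sqrt\rho})+2ye^yF^*(xe^{\alpha/4})\le C\rho^2e^{y-J(x)-\alpha\sqrt\rho}=o(e^yH(x)).
\end{equation}
So the number $N$ of good fragments satisfies $\E_y[N]\sim e^yH(x)$. We have $\P_y(N\ge1)\ge\E_y[N]-\E_y[N(N-1)]$. Also, $W(x)\ge2$ forces either $N\ge2$ or the presence of a large fragment which is not good. By \eqref{eq:first} and \eqref{eq:bad}, it therefore suffices to show that
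\begin{equation}\label{eq:pairs}
\E_y[N(N-1)]=o(\E_y[W(x)]).
\end{equation}

For $1\le k<2y$, let $\cL^{(k)}$ be the line of fragments stopped on becoming smaller than $e^{k/2}$. For $k\ge2y$, let $\cL^{(k)}$ consist of the initial fragment. Since $e^{1/2}<2$, two distinct good fragments have distinct ancestors in $\cL^{(1)}$. So for some $1\le k<2y$ they have distinct ancestors $u,u'\in\cL^{(k)}$ and the same ancestor in $\cL^{(k+1)}$. Moreover $\tau_u,\tau_{u'}\le t_k$.

Condition on the history up to $\cL^{(k)}$. For $u\in\cL^{(k)}$ with $\tau_u\le t_k$, the expected total size of the large descendants of $u$ at time $x$ is
\[
w_u:=|u|F_{\log|u|}(x-\tau_u)\le|u|F^*(x-t_k).
\]
By independence, $u$ and $u'$ contribute at most $w_uw_{u'}$ ordered pairs in expectation. For fixed $u$, the possible $u'$ have total size at most $e^{(k+1)/2}$. Since $\E_y[\sum_uw_u]\le\E_y[W(x)]$, we conclude that
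\begin{equation}\label{eq:pairsum}
\E_y[N(N-1)]\le\E_y[W(x)]\sum_{1\le k<2y}e^{(k+1)/2}F^*(x-t_k).
\end{equation}

We claim that, for large $x$, $J(x-t_k)\ge k$ for all $1\le k<2y$. Suppose that this fails for some $k$. Then $k$ is large, since $x-t_k\ge cx$. As $k+1\le J(x)$, we have $x-t_k<b(k)<b(k+1)\le x$. Lemma \ref{lem:J}(i) and (ii) give
\[
1=J(b(k+1))-J(b(k))\le\rho(b(k+1))\log\frac{x}{x-t_k}\le Ce^{o(k)-\alpha k/2},
\]
which is impossible for large $k$. This proves the claim.

For large $x$, \eqref{eq:crude} and Lemma \ref{lem:J}(ii) give $F^*(x-t_k)\le e^{-3J(x-t_k)/4}$ for all $k$. So the $k$th term of the sum in \eqref{eq:pairsum} is at most $e^{1/2-k/4}$, and for fixed $k$ it tends to $0$. Dominated convergence gives \eqref{eq:pairs}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}

For Theorem \ref{thm:C} take $x=\beta_h$. For Theorem \ref{thm:B} take $h=g_*(t)$ and $x=x_t=e^{-\alpha h}t$. In both cases $e^hH(x)=1$. With $\rho=\rho(x)$, Lemma \ref{lem:J} gives $J(x)\sim h$ and $\rho=e^{o(h)}$. We work under $\P_h$.

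Consider the line of fragments stopped on becoming smaller than $e^{h/4}$. Call a member $u$ \emph{typical} if $|u|\ge e^{h/8}$ and $\tau_u\le e^{-\alpha h/8}$. If the member containing the tagged point is too small, then $\xi$ has made a jump larger than $h/8$ from a point of $[0,h]$. So this member fails to be typical with probability at most
\[
U([0,h])\overline\Pi(h/8)+F^*(e^{\alpha h/8}).
\]
This tends to $0$, because $U([0,h])=O(h)$ and $\mu<\infty$. Hence
\begin{equation}\label{eq:typical}
e^{-h}\sum_{u\text{ typical}}|u|\to1\qquad\text{in }L^1.
\end{equation}

Fix $w\in\R$. For typical $u$, let $Z_u(w)$ be the number of atoms above $w$ which the descendants of $u$ contribute to the point process in question. Define
\[
(y_u,x_u):=\begin{cases}\big(\log|u|,\ xe^{w/\rho}-\tau_u\big)&\text{for Theorem \ref{thm:C}},\\[2pt]
\big(\log|u|-w/(\alpha\rho),\ (x-\tau_u)e^{w/\rho}\big)&\text{for Theorem \ref{thm:B}}.\end{cases}
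\]
Let $\P'$ denote probability given the history up to the line. By self-similarity,
\[
\P'(Z_u(w)\ge1)=\P_{y_u}(W(x_u)>0),\qquad\P'(Z_u(w)\ge2)\le\P_{y_u}(W(x_u)\ge2).
\]
For Theorem \ref{thm:C}, the inequality uses that a fragment smaller than $2$ never has two large descendants at once. Uniformly over typical $u$, we have $x_u=xe^{(w+o(1))/\rho}$ and $J(x_u)/9\le y_u\le J(x_u)/3$. Proposition \ref{prop:close} and Lemma \ref{lem:J}(iii) therefore give, uniformly,
\[
\P'(Z_u(w)\ge1)\sim|u|e^{-h-w},\qquad\P'(Z_u(w)\ge2)=o(|u|e^{-h}).
\]
By \eqref{eq:typical}, we have in probability
\[
\max_u\P'(Z_u(w)\ge1)\to0,\qquad\sum_u\P'(Z_u(w)\ge1)\to e^{-w},\qquad\sum_u\P'(Z_u(w)\ge2)\to0.
\]
The contributions of different $u$ are independent under $\P'$. These three relations, for all $w$, are the hypotheses of Grigelionis' theorem on superpositions of independent point processes \cite[Theorem 16.18]{Kal}. So the atoms coming from typical members converge to a Poisson process with intensity $e^{-w}dw$.

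It remains to exclude other atoms above $w$. In the scaling used to define $(y_u,x_u)$, the expected total size of all large fragments is $e^{h'}F_{h'}(xe^{w/\rho})$, where $h'=h$ or $h'=h-w/(\alpha\rho)$. This tends to $e^{-w}$ by Proposition \ref{prop:sharp}. The part coming from typical members also has expectation tending to $e^{-w}$, by Proposition \ref{prop:close} and \eqref{eq:typical}. So with probability tending to $1$ there is no other large fragment, and hence no other atom above $w$.

Finally, suppose that \eqref{eq:RV} holds. Since $\overline\Pi(y)=\nu(1-s_1>1-e^{-y})+O(1)$, the function $\phi$ is regularly varying with index $\theta$, and $r\phi'(r)/\phi(r)\to\theta$ by the monotone density theorem. By \eqref{eq:derivs}, $J(x)\sim(1-\theta)\rho(x)$. Also $\log t=\alpha h+\log x\sim\alpha h$, because $x=O(h)$. Thus $a_t\sim(1-\theta)^{-1}\log t$.\qed

\section{Almost sure concentration}\label{sec:as}

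For the lower bound on $K_h^{\max}$ we follow the plan of \cite{DJPP}: find many fragments of roughly the right size, then show that one of them breaks slowly. The counting in \cite{DJPP} uses Crump--Mode--Jagers processes. For us the following direct estimate suffices.

\subsection{Counting fragments on a line}

\begin{lemma}\label{lem:count}
For every $\eps\in(0,1)$ there is $A\ge1$ such that, with probability at least $1-\eps$, for all large integers $k$ the line $\cL_k$ has at least $e^{(1-\eps)k}$ members of size at least $e^{-k-A}$.
\end{lemma}

\begin{proof}
Let $M_k$ be the total size of these members. Choose $k_0\ge1$ with
\[
\sum_{k\ge k_0}32\eps^{-2}e^{-k}(1-\eps/2)^{-k}\le\eps/2.
\]
Then choose $A$ with $\P(M_{k_0}\ge1/2)\ge1-\eps/2$ and $U([0,1])\overline\Pi(A)\le\eps/4$.

Consider a member counted in $M_k$. If it is smaller than $e^{-k-1}$, it is also counted in $M_{k+1}$. Otherwise, the expected proportion of it which is not counted in $M_{k+1}$ is at most the probability that $\xi$ makes a jump larger than $A$ from a point of $[0,1]$. This is at most $\eps/4$. Given the history up to $\cL_k$ these losses are independent, and their sum has variance at most $e^{-k}M_k$. By Chebyshev's inequality, the conditional probability that $M_{k+1}<(1-\eps/2)M_k$ is at most $16\eps^{-2}e^{-k}/M_k$.

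Summing over the first $k\ge k_0$ at which this happens, we see that, with probability at least $1-\eps$, $M_k\ge\frac12(1-\eps/2)^k$ for all $k\ge k_0$. The number of members counted in $M_k$ is at least $e^kM_k$, and $1-\eps/2>e^{-\eps}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Kmax}}

We let $h$ run through $\gamma\N$ in the lattice case, and through $\{\sqrt j:j\in\N\}$ otherwise. The latter suffices because $T_h$ is monotone, $\log b$ is Lipschitz by Lemma \ref{lem:J}(i), and the mesh of this grid near $h$ is $O(1/h)$.

\smallskip
\emph{The upper bound.} Let $w=4h^{-1}\log h$ and $\rho=\rho(b(h))$, so that $\rho\ge h$. By \eqref{eq:first} and \eqref{eq:crude},
\[
\P(K_h^{\max}>b(h)e^w)\le C\rho e^{-\rho w}\le Che^{-hw}=Ch^{-3}.
\]
This is summable over the grid, so the Borel--Cantelli lemma gives the upper bound for every $\nu$.

\smallskip
\emph{The lower bound for arbitrary $\nu$.} Fix $\eta\in(0,1)$ and $0<\eps<\eta/3$. Take $D$ from Lemma \ref{lem:lower} and $A$ from Lemma \ref{lem:count}, and put $k=\lfloor h-D-A\rfloor$. A member $u$ of $\cL_k$ with $|u|\ge e^{-k-A}$ satisfies $h+\log|u|\in[D,D+A+1]\cap\Lambda$. Follow an independent tagged point in each such member. If there are at least $e^{(1-\eps)k}$ of them, then by Lemma \ref{lem:lower} the conditional probability that $K_h^{\max}\le(1-\eta)^4b(h)$ is at most
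\[
\exp\big(-e^{(1-\eps)k-(1-\eta/3)h}\big).
\]
This is summable over the grid. Hence $\liminf K_h^{\max}/b(h)\ge(1-\eta)^4$ with probability at least $1-\eps$. We let $\eps\downarrow0$ and then $\eta\downarrow0$.

\smallskip
\emph{The lower bound under \eqref{eq:R}.} Let $M'_h$ be the total size of the members of $\cL_{3h/4}$ of size at least $e^{-7h/8}$. Since $\xi_s/s\to\mu<\infty$, the overshoot of $\xi$ over a level $y$ is almost surely $o(y)$. By Fubini's theorem, almost surely, Lebesgue-almost every point of $(0,1)$ lies in such a member for all large $h$. So $M'_h\to1$ almost surely.

Define $x$ by $e^hH(x)=h$, so that $J(x)\sim h$. Apply Proposition \ref{prop:close} to each member counted in $M'_h$. On $\{M'_h\ge1/2\}$, the conditional probability that $K_h^{\max}\le x$ is at most
\[
\exp\big(-\tfrac12M'_he^hH(x)\big)\le e^{-h/4}
\]
for large $h$. Thus almost surely $K_h^{\max}>x$ for all large $h$ in the grid. Finally, Lemma \ref{lem:J} gives $\rho(x)\ge h/2$ and $h-J(x)\le C\log\rho(x)$, whence
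\[
\log\frac{b(h)}{x}\le\frac{h-J(x)}{\lfloor\rho(x)\rfloor}\le C\frac{\log h}{h}.
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:A}}

The function $f(h):=\alpha h+\log b(h)$ increases at rate at least $\alpha$, and $f(g(t))=\log t$ for large $t$. Since $1\le b(h)\le Ch$ for large $h$, we have $g(t)\sim\alpha^{-1}\log t$. By Theorem \ref{thm:Kmax}, almost surely, for all large $t$,
\[
|\log T_h-f(h)|<\alpha\eps\qquad\text{for all }h\in\Lambda\text{ with }h\ge g(t)/2.
\]
Under \eqref{eq:R} this also holds with $\eps=C\log\log t/\log t$. For such $h$, the inequality $h\le g(t)-\eps$ implies $T_h<t$ and so $m_t>h$. The inequality $h\ge g(t)+\eps$ implies $T_h>t$ and so $m_t\le h$. Taking the largest $h\in\Lambda$ of the first kind and the smallest of the second gives the theorem.\qed

\section{Two counterexamples}\label{sec:counter}

\begin{proof}[Proof of Proposition \ref{prop:counter}(a)]
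The values of $m_t$ have the form $-i\log p-j\log(1-p)$ with integers $i,j\ge0$. There are $O(n)$ such numbers in $[n,n+1]$, so some interval $[h_n,h_n+c/n]\subset[n,n+1]$ contains none. The time $T_{h_n}$ is the maximum of finitely many variables with continuous laws, so its law is continuous. Let $t_n$ be its median. By Theorem \ref{thm:Kmax}, $\log t_n\sim\alpha n$.

The distribution function of $m_{t_n}$ equals $1/2$ on $[h_n,h_n+c/n]$. So the distribution function of $(\tilde g(t_n)-m_{t_n})\log t_n$ equals $1/2$ on an interval whose length is bounded below. This excludes convergence to a continuous, strictly increasing distribution function.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}(b)]
Let $\nu=\sum_{j\ge0}2^{-j-1}\nu_j$. Here $\nu_0$ is the law of a split at a uniform point, and for $j\ge1$, $\nu_j$ is the unit mass at the split into $N_j\ge2$ equal pieces. We speak of splits of type $j$. The component $\nu_0$ ensures Cram\'er's condition. For all choices of $(N_j)$ we have $\Phi(s)\ge\frac12\big(\frac{s}{s+2}+1-2^{-s}\big)$. So \eqref{eq:momentbound} with $n=\lfloor x\rfloor$ gives
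\begin{equation}\label{eq:uniform}
F^*(x)\le e^{-(1-o(1))x},\qquad\text{uniformly in }(N_j).
\end{equation}

We choose the $N_j$ inductively, with $N_{j+1}\ge N_j^2$. Fix $j\ge1$ and $N_1,\ldots,N_{j-1}$. Below, constants depend only on these and on $\alpha$, and limits are taken as $N_j\to\infty$, uniformly in the later choices.

Call a fragment \emph{plain} if all splits in its ancestry have type less than $j$. Let $e^{-Z}$ be the largest size of a plain fragment which undergoes a split of type $j$, with $Z=\infty$ if there is none. The law of $Z$ does not depend on $N_j,N_{j+1},\ldots$. Following one line of descent shows that $\P(Z<\infty)\ge1/2$. Choose $z$ with $\P(Z\le z)\ge1/4$ and $\P(Z\ge z)\ge3/4$. With probability $1/6$, the first split has type $0$ and both its pieces are at most $2/3$. Hence
\[
\P\big(Z\ge z+\log\tfrac32\big)\ge\tfrac16\big(\tfrac34\big)^2>\tfrac1{11}.
\]

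The tagged fragment stays plain for a geometric number of splits, and the corresponding jumps of $\xi$ have an exponential moment. So there is $c_0\in(0,1)$ such that it is still plain on falling below $e^{-h/2}$ with probability $O(e^{-c_0h})$. Choose $\delta\in(0,1/8)$ with $(1-c_0/2)e^{\alpha\delta}<1$ and $(1-c_0/2)e^{-\alpha\delta}>1-c_0$, and set
\[
h:=\log N_j+z+\tfrac14,\qquad t:=(1-c_0/2)he^{\alpha h}.
\]

On $\{Z\le z\}$ the process contains $N_j\ge ce^h$ fragments of size $e^{-Z}/N_j$. With probability bounded below, each has a child with size in $[e^{-h},e^{-h+\delta}]$. Such a child lives longer than $t$ with probability at least $\exp(-(1-c_0/2)e^{\alpha\delta}h)$. These trials are independent, so $\P(Z\le z,\ m_t>h)\to0$.

On $\{Z\ge z+\log\frac32\}$, every fragment of size at least $e^{-h-\delta}$ is plain, once $N_j$ is large. We bound the expected number of plain fragments of this size at time $t$ using the tagged fragment, distinguishing whether it has fallen below $e^{-h/2}$ by time $e^{\alpha(h+\delta)}$. This gives the bound
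\[
e^{h+\delta}\Big(F^*(e^{\alpha h/2})+Ce^{-c_0h}F^*\big((1-c_0/2)e^{-\alpha\delta}h-1\big)\Big),
\]
which tends to $0$ by \eqref{eq:uniform}.

So for large $N_j$, both $\P(m_t\le h)$ and $\P(m_t>h+\delta)$ exceed $1/12$. We choose $N_j$ so that, in addition, $t>j$ and $r(t)<\delta/j$. Tightness fails along the resulting sequence of times.
\end{proof}

\section*{Appendix}

The proof below is in the spirit of Stone's decomposition of a renewal measure \cite{Stone}.

\begin{proof}[Proof of Lemma \ref{lem:renewal}]
Let $Q$ be the law of $\xi$ at an independent standard exponential time. It has mean $\mu$, and $U=\sum_{m\ge1}Q^{*m}$. In particular $\overline Q(z):=Q([z,\infty))=o(1/z)$. Its Fourier transform satisfies $|\widehat Q(\zeta)|\le(1+\int(1-\cos\zeta z)\Pi(dz))^{-1}$. By the non-lattice and Cram\'er conditions, there is $\vartheta\in(0,1)$ with $|\widehat Q(\zeta)|\le\vartheta$ for $|\zeta|\ge1$.

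Put $a:=U([0,\delta])/\delta=O(y)$ and $p_m:=Q^{*m}*\chi_\delta$, so that $U*\chi_\delta=\sum_{m\ge1}p_m$. Let $f$ be the convolution of $Q$ with the uniform density on $[0,\delta]$. By \eqref{eq:U}, $f$ is a probability density bounded by $a$. So $\|f\|_2^2\le a$ and $\|p_1\|_\infty\le a$. Fix a real Schwartz function $\omega$ with $\widehat\omega=1$ on $[-1,1]$. For $m\ge2$ we have $\widehat p_m=\widehat Q^{m-2}\widehat f^{\,2}$, so Fourier inversion and Plancherel's identity give
\begin{equation}\label{eq:app}\tag{A.1}
\|p_m-p_m*\omega\|_\infty\le C\vartheta^{m-2}\|f\|_2^2\le Ca\vartheta^m.
\end{equation}
In particular, $\|p_m\|_\infty\le C(1+a\vartheta^m)$ for all $m\ge1$.

Let $M:=\lceil\log^2y\rceil$. We first show that the terms with $m\le M$ are negligible. The strong Markov property at the passage of $\xi$ over $y-2\delta$ gives
\[
p_1(y)\le\delta^{-1}Q([y-2\delta,y])\le2a\overline Q(y-2)\to0.
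\]
For $2\le m\le M$, a sum of $m$ steps contributes to $p_m(y)$ only if one step is at least $(y-2)/m$. Hence, uniformly in such $m$,
\[
p_m(y)\le m\,\overline Q\Big(\frac{y-2}{m}\Big)\|p_{m-1}\|_\infty=o(1/y)\,m^2(1+a\vartheta^m).
\]
Summing gives $\sum_{m\le M}p_m(y)\to0$. Moreover, by Markov's inequality,
\[
\sum_{m\le M}|(p_m*\omega)(y)|\le M\Big(\|\omega\|_\infty\frac{2M\mu}{y}+\sup_{z\ge y/2-2}|\omega(z)|\Big)\to0.
\]
For the remaining terms we use \eqref{eq:app} and $a\vartheta^M\to0$. Altogether,
\[
(U*\chi_\delta)(y)=(U*\omega*\chi_\delta)(y)+o(1).
\]
By the key renewal theorem \cite[Chapter XI]{Feller}, $(U*\omega)(z)\to\mu^{-1}\int\omega=\mu^{-1}$ as $z\to\infty$. Since $\chi_\delta$ is a probability density on $[0,2]$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJR} L.~Alili, W.~Jedidi and V.~Rivero. On exponential functionals, harmonic potential measures and undershoots of subordinators. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 11, 2014.

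\bibitem{Ber} J.~Berestycki. Ranked fragmentations. \emph{ESAIM Probab. Statist.} 6, 2002.

\bibitem{BLevy} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{B01} J.~Bertoin. Homogeneous fragmentation processes. \emph{Probab. Theory Related Fields} 121, 2001.

\bibitem{B02} J.~Bertoin. Self-similar fragmentations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38, 2002.

\bibitem{B03} J.~Bertoin. The asymptotic behavior of fragmentation processes. \emph{J. Eur. Math. Soc.} 5, 2003.

\bibitem{Bbook} J.~Bertoin. \emph{Random Fragmentation and Coagulation Processes}. Cambridge University Press, 2006.

\bibitem{BD} M.~D.~Brennan and R.~Durrett. Splitting intervals II: limit laws for lengths. \emph{Probab. Theory Related Fields} 75, 1987.

\bibitem{CPY} P.~Carmona, F.~Petit and M.~Yor. On the distribution and asymptotic results for exponential functionals of L\'evy processes. In \emph{Exponential Functionals and Principal Values Related to Brownian Motion}, Bibl. Rev. Mat. Iberoamericana, 1997.

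\bibitem{DGJPS} P.~Dyszewski, N.~Gantert, S.~G.~G.~Johnston, J.~Prochno and D.~Schmid. Sharp concentration for the largest and smallest fragment in a $k$-regular self-similar fragmentation. \emph{Ann. Probab.} 50, 2022. arXiv:2102.08935.

\bibitem{DJPP} P.~Dyszewski, S.~G.~G.~Johnston, S.~Palau and J.~Prochno. The largest fragment in self-similar fragmentation processes of positive index. arXiv:2409.11795.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{Fil} A.~F.~Filippov. On the distribution of the sizes of particles which undergo splitting. \emph{Theory Probab. Appl.} 6, 1961.

\bibitem{Haas} B.~Haas. Precise asymptotics for the density and the upper tail of exponential functionals of subordinators. arXiv:2106.08691.

\bibitem{Kal} O.~Kallenberg. \emph{Foundations of Modern Probability}, 2nd edition. Springer, 2002.

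\bibitem{Kol} A.~N.~Kolmogorov. \"Uber das logarithmisch normale Verteilungsgesetz der Dimensionen der Teilchen bei Zerst\"uckelung. \emph{Dokl. Akad. Nauk SSSR} 31, 1941.

\bibitem{KLM} A.~Kyprianou, F.~Lane and P.~M\"orters. The largest fragment of a homogeneous fragmentation process. arXiv:1603.07293.

\bibitem{Ma} H.~Ma. Extremal separation times and clade-count dynamics in fragmentation trees: a freezing transition. arXiv:2609.14325.

\bibitem{MZ} K.~Maulik and B.~Zwart. Tail asymptotics for exponential functionals of L\'evy processes. \emph{Stochastic Process. Appl.} 116, 2006.

\bibitem{MS} M.~Minchev and M.~Savov. Asymptotics for densities of exponential functionals of subordinators. \emph{Bernoulli} 29, 2023. arXiv:2104.05381.

\bibitem{PS} P.~Patie and M.~Savov. Bernstein-gamma functions and exponential functionals of L\'evy processes. \emph{Electron. J. Probab.} 23, 2018.

\bibitem{Stone} C.~Stone. On absolutely continuous components and renewal theory. \emph{Ann. Math. Statist.} 37, 1966.

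\end{thebibliography}

\end{document}
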